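\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}{Problem}
\newcommand{\rails}{\mathcal{F}}
\newcommand{\qedclaim}{\hfill$\triangle$\medskip}

\title{Outer Drawings of Complete Bipartite Graphs:\\
A Short Proof of the Consistency Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An outer drawing of $K_{k,n}$ is a simple topological drawing in a disk, with
the $k$ vertices of one class on the boundary. Cardinal and Felsner proved that
prescribed drawings of the subgraphs $K_{2,2}$ come from an outer drawing of
$K_{k,n}$ if and only if they obey local rules on the subgraphs $K_{2,3}$,
$K_{2,4}$ and $K_{3,2}$. Their proof depends on a long case analysis.

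We give a short proof that treats all $k$ at once. The edges are obtained from
straight rays by sliding the inner vertices along families of parallel lines.
The case analysis is replaced by one lemma, which we prove by a short induction:
a positive braid in which any two strands cross exactly twice is a full twist.
The proof also gives a consistency test that runs in time $O(k^2n^3)$.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In a \emph{simple topological drawing} of a graph, the edges are curves and any
two of them have at most one point in common. A basic question is which crossing
patterns such drawings can have. A graph with a list of the pairs of edges that
are to cross is called an \emph{abstract topological graph}~\cite{KLN91}.
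Deciding whether it has a simple drawing is NP-complete in general,
see~\cite{KM89,K20}. For complete graphs, Kyn\v{c}l found a polynomial-time
algorithm~\cite{K11}, and later showed that it suffices to inspect six vertices
at a time~\cite{K20}.

Cardinal and Felsner~\cite{CF18} obtained a counterpart for complete bipartite
graphs drawn with one vertex class on the outer boundary. They give each
subgraph $K_{2,2}$ one of three types, and their \emph{consistency theorem}
characterizes the realizable assignments of types by three local rules. Their
proof has three parts. For $K_{2,n}$ they use a characterization of pseudoline
arrangements by local sequences. For $K_{3,n}$ they overlay two drawings of
$K_{2,n}$ and exclude multiple crossings by studying how one edge can meander
around another. This takes eight basic configurations and four further cases,
most of them with subcases. An induction on $k$ then gives the theorem for
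$K_{k,n}$. We know of no other proof. The proof below needs no theory of
pseudolines, no analysis of meanders and no induction on $k$.

\paragraph{Definitions.}
The vertex classes of $K_{k,n}$ are $P=\{p_1,\dots,p_k\}$ and
$V=\{1,\dots,n\}$. An \emph{outer drawing} is a drawing in a closed disk such
that:
\begin{enumerate}
\item $p_1,\dots,p_k$ lie on the boundary in clockwise order, and the rest of
  the drawing lies in the interior,
\item each edge is a simple curve with no vertex in its interior,
\item two edges share at most one point, which is a common end or a proper
  crossing, and no three edges cross in one point.
\end{enumerate}
The \emph{rotation} at $p_i$ is the linear order $<_i$ on $V$ in which the edges
leave $p_i$, read counterclockwise. As in~\cite{CF18}, the vertices are labeled
so that $<_1$ is the natural order.

Our construction takes place in the plane, with $P$ at infinity. A
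\emph{configuration} places the elements of $V$ at distinct points. An
\emph{arc} is a simple curve that starts at one of these points, avoids the
others, and ends in a straight ray. Two arcs are \emph{isotopic} if one can be
deformed into the other through arcs, with the starting point and some terminal
ray kept fixed. A \emph{motion} is a continuous path of configurations.
Homotopies of motions are taken in the space of configurations, so points never
collide.

\paragraph{Results.}
We prove the consistency theorem, Theorem~\ref{thm:main}, for all $k\ge2$ and in
both directions. Section~\ref{sec:two} deals with two outer vertices, whose
edges we realize by $x$-monotone arcs. Different pairs of outer vertices need
different configurations for this, and we pass between these by motions.
Section~\ref{sec:motions} proves the full twist lemma, which shows that the
route taken does not matter. Section~\ref{sec:general} assembles the drawing and
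derives the consistency test. No result of~\cite{CF18} is assumed. We quote two
textbook facts on arcs: they can be dragged along a motion, and they can all be
pulled tight at once.

Several ingredients have a history. The types and the rules are those
of~\cite{CF18}. The plan of first fixing the isotopy class of every edge and
then minimizing crossings is Kyn\v{c}l's~\cite{K11,K20}, and the removal of
empty lenses in~\cite{CF18} is in the same spirit. Up to a half twist, our
motions are the layered, or Mikado, braids of Dehornoy~\cite{D99} and of Digne
and Gobet~\cite{DG17}. Reading off permutations in a rotating direction goes
back to Goodman and Pollack~\cite{GP80}. We do not claim the statement of the
full twist lemma as new. It can be deduced from the theorem of Alves Radtke et
al.~\cite{AFO24} that cylindrical arrangements of pairwise intersecting
pseudocircles are connected by triangle flips. Lenses that are crossed only
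transversally play a role in their work, as they do in our proof. See also
Burillo et al.~\cite{BGKN02} on the extent to which pairwise crossing numbers
determine a positive braid. Our contribution is the reduction of the consistency
theorem to this lemma, together with a direct proof of the lemma.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outer Drawings with $k=2$}\label{sec:two}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $p$ and $q$ be two outer vertices with rotations $<$ and $<'$. We picture
$p$ on the left and $q$ on the right, so that the clockwise boundary arc from
$p$ to $q$ is on top. The \emph{left edge} $pv$ and the \emph{right edge} $vq$
form a curve $\ell(v)$, which cuts the disk into an upper and a lower part.
These curves leave $p$ from bottom to top in the order $<$, and they reach $q$
from top to bottom in the order $<'$.

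A pair $a<b$ has one of the following \emph{types} $T(a,b)=T(b,a)$, see
Figure~\ref{fig:types}. The \emph{weight} $|T(a,b)|$ counts how many of the two
vertices lie above the curve of the other.
\begin{center}
\begin{tabular}{c|c|c|c}
type & crossing edges & order at $q$ & weight\\ \hline
$B$ & $aq$ and $pb$ & $a<'b$ & $0$\\
$N$ & none          & $b<'a$ & $1$\\
$A$ & $pa$ and $bq$ & $a<'b$ & $2$
\end{tabular}
\end{center}
The two crossings cannot both occur. Indeed, after crossing $aq$ in a point $x$,
the curve $\ell(b)$ is below $\ell(a)$. By crossing $pa$ it would enter the
region enclosed by the two curves between $p$ and $x$, and it could not leave
again.

\begin{figure}[htb]
\centering
\begin{tikzpicture}
\begin{scope}
\draw[red,thick] (1,-0.5)--(0,0.5)--(2,-0.5);
\draw[blue,thick] (1,-0.5)--(3,0.5)--(2,-0.5);
\fill (0,0.5) circle (2pt) node[left]{$p$};
\fill (3,0.5) circle (2pt) node[right]{$q$};
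\fill (1,-0.5) circle (2pt) node[below]{$a$};
\fill (2,-0.5) circle (2pt) node[below]{$b$};
\node at (1.5,-1.4) {$B$};
\end{scope}
\begin{scope}[xshift=4.8cm]
\draw[red,thick] (1.5,-0.5)--(0,0)--(1.5,0.5);
\draw[blue,thick] (1.5,-0.5)--(3,0)--(1.5,0.5);
\fill (0,0) circle (2pt) node[left]{$p$};
\fill (3,0) circle (2pt) node[right]{$q$};
\fill (1.5,-0.5) circle (2pt) node[below]{$a$};
\fill (1.5,0.5) circle (2pt) node[above]{$b$};
\node at (1.5,-1.4) {$N$};
\end{scope}
\begin{scope}[xshift=9.6cm]
\draw[red,thick] (1,0.5)--(0,-0.5)--(2,0.5);
\draw[blue,thick] (1,0.5)--(3,-0.5)--(2,0.5);
\fill (0,-0.5) circle (2pt) node[left]{$p$};
\fill (3,-0.5) circle (2pt) node[right]{$q$};
\fill (1,0.5) circle (2pt) node[above]{$b$};
\fill (2,0.5) circle (2pt) node[above]{$a$};
\node at (1.5,-1.4) {$A$};
\end{scope}
\end{tikzpicture}
\caption{The types of a pair $a<b$.\label{fig:types}}
\end{figure}

A \emph{table} assigns a type to each pair of elements of $V$. Reflecting a
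drawing in a horizontal line reverses $<$ and $<'$ and exchanges $A$ with $B$.
The rules below are invariant under this \emph{mirror symmetry}.

\subsection{Triples and quadruples}

\noindent\textbf{Triple rule.} For $a<b<c$, the triple
$(X,Y,Z)=(T(a,b),T(a,c),T(b,c))$ satisfies $Y\in\{X,Z\}$, or it is $(N,A,B)$ or
$(A,B,N)$. Equivalently, it is none of the following ten triples:
\begin{itemize}
\item[(T1)] $(X,N,Z)$ with $X,Z\ne N$, and $(N,Y,N)$ with $Y\ne N$,
\item[(T2)] $(X,B,A)$ with $X\ne B$, and $(B,A,Z)$ with $Z\ne A$.
\end{itemize}

\noindent\textbf{Quadruple rule.} Let $a<b<c<d$ and $T(a,c)=T(b,c)=T(b,d)=X$.
If $X=B$ and $T(a,b)\ne N$, or if $X=A$ and $T(c,d)\ne N$, then $T(a,d)=X$.

\medskip
Excluding (T1) says exactly that reversing the pairs of type $N$ in the order
$<$ creates no directed triangle, that is, gives a linear order.

\begin{lemma}[Necessity]\label{lem:nec}
The table of an outer drawing of $K_{2,n}$ obeys the triple rule and the
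quadruple rule.
\end{lemma}

\begin{proof}
The triples (T1) do not occur because $<'$ is a linear order. Write $[ab]$ for
the crossing of $\ell(a)$ and $\ell(b)$, and orient all curves from $p$ to $q$.
If $a<b<c$ and $[ac]$ exists, then one of the following holds.
\begin{itemize}
\item[(i)] $[ab]$ exists, and on each of the three curves the crossings respect
  the order $[ab],[ac],[bc]$.
\item[(ii)] $[bc]$ exists, and on each of the three curves the crossings respect
  the order $[bc],[ac],[ab]$.
\end{itemize}
Indeed, $\ell(b)$ has to leave the region enclosed by $\ell(a)$ and $\ell(c)$
between $p$ and $[ac]$. Suppose it first does so through $\ell(a)$. From then on
it is below $\ell(a)$, where it can meet $\ell(c)$ only after $[ac]$. This
is~(i), and leaving through $\ell(c)$ gives~(ii).

Let $T(a,c)=B$ and $T(b,c)=A$. Then $[ac]$ is on the left edge of $c$ and $[bc]$
is on its right edge, so (i) holds. Thus $[ab]$ precedes $[bc]$ on $\ell(b)$. As
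$[bc]$ is on the left edge of $b$, so is $[ab]$, and $T(a,b)=B$. With mirror
symmetry this excludes (T2).

Suppose the quadruple rule fails, by symmetry with $X=B$. The triple rule for
$a,b,d$ gives $T(a,b)=T(a,d)=A$. Hence $[ab]$ precedes $[ac]$ on $\ell(a)$, and
$[bd]$ precedes $[ad]$ on $\ell(d)$. So $a,b,c$ satisfy (i) and $a,b,d$
satisfy~(ii), and on $\ell(b)$ we see $[bd],[ab],[bc]$ in this order. It follows
that $b,c,d$ satisfy~(ii). Thus $[cd]$ exists, precedes $[bc]$ on $\ell(c)$, and
precedes $[bd]$ on $\ell(d)$. It is therefore a crossing of two left edges,
which is impossible.
\end{proof}

\subsection{Monotone arcs}

Now let $T$ be any table that obeys both rules with respect to a linear order
$<$. Let $<'$ be the linear order obtained from $<$ by reversing the pairs of
type $N$. We first arrange the vertices from left to right as
Figure~\ref{fig:types} suggests.

\begin{lemma}[Horizontal order]\label{lem:order}
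There is a linear order $\prec$ on $V$ such that, for all $a<b$, we have
$a\prec b$ if $T(a,b)=B$, and $b\prec a$ if $T(a,b)=A$.
\end{lemma}

\begin{proof}
By induction it is enough to find a vertex that may come first. Call $v$
\emph{free} if there is no $w>v$ with $T(v,w)=A$. The largest vertex is free.
The smallest free vertex $v$ may come first unless $T(u,v)=B$ for some $u<v$.
Such a vertex $u$ is not free, so there is a largest $w>u$ with $T(u,w)=A$. Then
$w$ is free, since $T(w,x)=A$ with $x>w$ would give $T(u,x)=A$ by the triple
rule. As $w\ne v$, we get $u<v<w$. These vertices form a triple $(B,A,Z)$ with
$Z\ne A$, a contradiction.
\end{proof}

Two properties of such an order can be read off from the three types.
\begin{itemize}
\item[(H1)] The table asks the right edge of $u$ to cross the left edge of $v$
  if and only if $u\prec v$ and $T(u,v)\ne N$.
\item[(H2)] Along the sequence of orders $<$, $\prec$, $<'$, the pair $u,v$ is
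  reversed exactly $|T(u,v)|$ times.
\end{itemize}

\begin{lemma}[Monotone arcs]\label{lem:monotone}
Take a configuration whose $x$-coordinates increase along $\prec$, and let
$u,v\in V$. Let $R$ be an $x$-monotone arc from $u$ to the right that passes
above $w\succ u$ if and only if $u<'w$. Let $L$ be an $x$-monotone arc from $v$
to the left that passes above $w\prec v$ if and only if $w<v$. Then $R$ and $L$
are isotopic to arcs that cross once if $u\prec v$ and $T(u,v)\ne N$, and do not
cross otherwise.
\end{lemma}

\begin{proof}
We may assume $u\prec v$, since otherwise the arcs do not cross. By mirror
symmetry we may also assume $u<v$, so that $T(u,v)\in\{N,B\}$. On the vertical
line through $u$, the arc $R$ is below $L$. On the vertical line through $v$ it
is above $L$ if and only if $u<'v$, that is, $T(u,v)=B$.

Between these two lines we redraw both arcs as polygonal paths. On the vertical
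line through each $w$ with $u\prec w\prec v$ we may choose their heights freely,
as long as each arc stays on its side of $w$. Their order on this line is forced
only if $w$ separates them. There are two ways for this to happen:
\begin{center}
\begin{tabular}{ll}
$v<w$ and $u<'w$: & $R$ is above $L$, and we call $w$ \emph{high};\\
$w<v$ and $w<'u$: & $R$ is below $L$, and we call $w$ \emph{low}.
\end{tabular}
\end{center}
A crossing is needed only when the forced order changes. So it suffices to show
the following.
\begin{itemize}
\item[(M1)] If $T(u,v)=N$, then no vertex is high.
\item[(M2)] If $T(u,v)=B$, then no high vertex precedes a low vertex in $\prec$.
\end{itemize}
Let $d$ be high. Then $u<v<d$, and $u<'d$ and $u\prec d$ give $T(u,d)=B$. Also
$T(v,d)\ne B$, since $d\prec v$. The triples $(N,B,N)$ and $(N,B,A)$ are
forbidden, so (M1) holds.

For (M2), suppose that $a$ is low and $d\prec a$. Then $a<v<d$, and both
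$a<'u<'v$ and $a<'u<'d$. So $d\prec a\prec v$ gives $T(a,v)=B$ and $T(a,d)=A$.
If $u<a$, then $u<a<d$ is a triple $(N,B,A)$. If $a<u$, then $T(a,u)\ne N$, and
$a<u<v<d$ violates the quadruple rule.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Motions and Arcs}\label{sec:motions}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The full twist}

In a motion, a \emph{swap} of two points is a moment at which they have the same
height. We say that $a$ \emph{overtakes} $b$ at a swap if $a$ is lower than $b$
just before it and higher just after it. The swap is \emph{positive} if the
point on the right overtakes the point on the left. For instance, all swaps of a
rigid counterclockwise rotation are positive.

\begin{lemma}[Full twist]\label{lem:twist}
Let $\mu$ be a closed motion in which every pair swaps exactly twice, all swaps
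are positive, and no two swaps are simultaneous. Let $\theta(t)$ increase
continuously from $0$ to $2\pi$, possibly with pauses, and let $\nu(t)$ be
$\mu(t)$ rotated clockwise by $\theta(t)$ about the origin. Then the closed
motion $\nu$ is contractible.
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=1$ being trivial. The aim is to find two
points that can travel together. Regard time as a circle, and let $I(a,b)$ be
the open time interval in which $a$ is higher than $b$. Choose $u\ne v$ so that
$I(u,v)$ is as short as possible. At any moment, the \emph{band} is the closed
horizontal strip between $u$ and $v$.

Let $w$ be a third point. If $w$ is never above the band, then
$I(w,v)\subseteq I(u,v)$. If it is never below the band, then
$I(u,w)\subseteq I(u,v)$. Either inclusion would be proper, as swaps are not
simultaneous, and would contradict the choice of $u,v$. So the four swaps of $w$
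with $u$ and $v$ are used up by one passage through the band from bottom to top
and one from top to bottom. During these two closed time intervals we call $w$
\emph{rising} and \emph{falling}. Put $\lambda_w(t)=1$ while $w$ is rising,
$\lambda_w(t)=-1$ while it is falling, and $\lambda_w(t)=0$ otherwise. Put
$\lambda_u=\lambda_v=0$.

\medskip\noindent\textbf{Claim.} If $a$ overtakes $b$ at time $t$, then
$\lambda_a(t)\ge\lambda_b(t)$.\medskip

This is clear for swaps outside the band and for swaps that involve $u$ or $v$.
It remains to exclude that $a$ is falling and $b$ is rising. Take the maximal
time interval around $t$ in which this is so. At its start, $a$ enters the band
from above or $b$ enters from below, so $a$ is higher than $b$. At its end, $a$
leaves at the bottom or $b$ leaves at the top, so $a$ is lower than $b$. Since
$a$ overtakes $b$ in between, the pair swaps at least three times, a
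contradiction.\qedclaim

Make each $\lambda_w$ continuous by changing it in short swap-free intervals
just before and after the two passages. Add $K\lambda_w(t)$ to the
$x$-coordinate of each point $w$, and let $K$ grow from $0$. Two points could
collide only at a swap. There the overtaking point is on the right, and by the
claim it stays on the right. So this is a homotopy of $\mu$, and hence of $\nu$,
that preserves the hypotheses. For large $K$, every third point in the band is
far to the right or to the left of $u$ and $v$. We may therefore assume that the
segment from $u$ to $v$ never contains a third point. The same then holds
in $\nu$.

In $\mu$, the vector from $u$ to $v$ is horizontal exactly twice, and it passes
the horizontal counterclockwise both times. So its winding number is $1$ in
$\mu$ and $0$ in $\nu$. By induction, the restriction of $\nu$ to
$V\setminus\{v\}$ has a contraction. Let $\varepsilon>0$ be smaller than all
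distances between two points that occur in $\nu$ or in this contraction. Move
$v$ along the segment until its distance from $u$ is always $\varepsilon$. Since
the winding number is $0$, we can next move $v$ on the circle of radius
$\varepsilon$ around $u$ until the vector from $u$ to $v$ is constant in time.
Now perform the contraction, with $v$ following $u$ at this fixed offset. This
contracts $\nu$.
\end{proof}

\subsection{Dragging and tightening arcs}

We need two standard facts. The first is the usual action of braids on arcs,
see \cite[Section~9.1]{FM12} or \cite[Sections~1.6 and~1.7]{KT08}.

\begin{fact}[Dragging]\label{fact:drag}
Every motion $\mu$ extends to an isotopy $(\phi_t)_{0\le t\le1}$ of the plane
that starts at the identity and is the identity outside a bounded set. For an
arc $e$ of the initial configuration, the isotopy class of $\phi_1(e)$ depends
only on the isotopy class of $e$ and on the homotopy class of $\mu$ with fixed
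ends.
\end{fact}

We say that $\phi_1(e)$ is obtained by \emph{dragging} $e$ along $\mu$. If the
points slide along distinct parallel lines, we can choose $\phi_t$ so that it
maps every line of that direction to itself, by pushing within thin disjoint
rectangles.

\begin{fact}[Tightening]\label{fact:tight}
In a disk with at least two marked interior points, take finitely many simple
curves. Suppose that each joins a marked point to the boundary and avoids the
other marked points, and that the ends on the boundary are distinct. Then the
curves can be replaced by isotopic ones with the same ends so that every two of
them have the least number of intersections that their isotopy classes allow.
Apart from common ends, all intersections can be taken to be proper crossings of
exactly two curves.
\end{fact}

Here one takes geodesics in a hyperbolic metric with cusps at the marked points
and perturbs multiple crossings, see \cite[Section~1.2, in
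particular~1.2.7]{FM12}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Outer Drawings with arbitrary $k$}\label{sec:general}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

An outer drawing of $K_{k,n}$ has a table $T_{ij}$ for all $i<j$, obtained with
$p=p_i$ and $q=p_j$. The third rule links these tables.

\medskip\noindent\textbf{Sum rule.} For $h<i<j$ and distinct $u,v\in V$,
\[
|T_{hi}(u,v)|+|T_{ij}(u,v)|=|T_{hj}(u,v)|.
\]
The solutions $(T_{hi},T_{ij},T_{hj})$ are
\[
(B,A,A),\quad (B,B,B),\quad (A,B,A),\quad (N,B,N),\quad (N,N,A),\quad (B,N,N).
\]
These are the six outer drawings $B_1,B_2,B_3,W_1,W_2,W_3$ of $K_{3,2}$ in
\cite[Table~1]{CF18}, so the sum rule is exactly the condition on $K_{3,2}$
imposed there. (That table lists the pairs $(p_3,p_2)$, $(p_1,p_3)$,
$(p_2,p_1)$, and exchanging $p$ with $q$ exchanges $A$ with $B$.)

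The tables determine the rotations: $<_1$ is the natural order, and $<_j$ arises
from it by reversing the pairs of type $N$ in $T_{1j}$. For arbitrary tables we
take this as the definition of $<_j$. It is a linear order whenever $T_{1j}$
obeys the triple rule.

\subsection{Consistency}

\begin{theorem}[Consistency theorem, Cardinal and Felsner~\cite{CF18}]
\label{thm:main}
Let $k\ge2$, and let a table $T_{ij}$ on $V$ be given for all
$1\le i<j\le k$. Some outer drawing of $K_{k,n}$ has these tables if and only if
\begin{itemize}
\item each $T_{ij}$ obeys the triple rule and the quadruple rule with respect to
  $<_i$, and
\item the tables obey the sum rule.
\end{itemize}
\end{theorem}

\begin{proof}
The first condition is necessary by Lemma~\ref{lem:nec}. For the second, note
that the edge $vp_i$ divides the region above the curve $p_hvp_j$ into the
region above $p_hvp_i$ and the region above $p_ivp_j$. So the contributions of
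$u$ to the three weights add up as required, and likewise those of $v$.

Conversely, assume both conditions. The case $n=1$ is trivial, so let $n\ge2$.
The definition of the orders and the sum rule modulo $2$ show that $<_i$ and
$<_j$ disagree exactly on the pairs of type $N$ in $T_{ij}$. So
Section~\ref{sec:two} applies to $T_{ij}$, with $<_i$ and $<_j$ in the roles of
$<$ and $<'$. Let $\prec_{ij}$ be an order as in Lemma~\ref{lem:order}.

\medskip\noindent\textbf{The motions.}
A family of \emph{rails} for a direction $d$ and a linear order on $V$ consists
of $n$ distinct lines parallel to $d$, one for each vertex. We require that they
appear from bottom to top in the given order when the plane is rotated so that
$d$ points to the left.

Choose distinct directions $d_1,\dots,d_k$ in clockwise order, with $d_1$
pointing to the left. For $i<j$ let $d_{ij}$ bisect the clockwise angle from
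$d_i$ to $d_j$. Fix rails $\rails_i$ for $(d_i,<_i)$ and rails $\rails_{ij}$ for
$(d_{ij},\prec_{ij})$, all with generic spacing. Fix a configuration $z_i$ with
every point on its own rail of $\rails_i$.

The motion $\mu_{ij}$ from $z_i$ to $z_j$ has three stages. First, each point
slides along its rail of $\rails_i$ to its rail of $\rails_{ij}$. Second, it
slides along that rail to its rail of $\rails_j$. Third, it slides along that
rail to its position in $z_j$. In each stage the points are on distinct parallel
lines, so they do not collide. We let $\mu_{11}$ be the constant motion at
$z_1$, and we concatenate motions from left to right.

\medskip\noindent\textbf{Claim 1.} For $1\le i<j$, the motion $\mu_{1i}\mu_{ij}$
is homotopic to $\mu_{1j}$.\medskip

Let $i>1$. The closed motion $\nu=\mu_{1i}\mu_{ij}\mu_{1j}^{-1}$ uses six
families of rails in cyclic succession:
\[
\begin{array}{l|cccccc}
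\text{rails} & \rails_1&\rails_{1i}&\rails_i&\rails_{ij}&\rails_j&\rails_{1j}\\
\hline
\text{direction} & d_1&d_{1i}&d_i&d_{ij}&d_j&-d_{1j}\\
\text{order} & <_1&\prec_{1i}&<_i&\prec_{ij}&<_j&\succ_{1j}
\end{array}
\]
In the last column we have reversed both the direction and the order, which
describes the same rails. Since $-d_{1j}$ bisects the clockwise angle from $d_j$
to $d_1$, the six directions go once around clockwise, in steps smaller
than $\pi$.

Insert a pause into $\nu$ at each change of rails. During the pause, rotate the
whole plane counterclockwise until the next direction points to the left. The
total angle is $2\pi$, so we obtain a closed motion $\mu$, related to $\nu$ as
in Lemma~\ref{lem:twist}. In $\mu$ all slides are horizontal and contain no
swap. Each pause is a rigid counterclockwise rotation by less than $\pi$. In it
a pair swaps once, positively, if the two orders disagree on that pair, and does
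not swap otherwise. The moment of the swap is determined by the ratio of the
pair's distances in the two families of rails, and different ratios give
different moments. As the spacing is generic, no two swaps are simultaneous.

We count the swaps of $u,v$ with (H2). Reversing the middle one of three orders
turns $c$ reversals of a pair into $2-c$. So by the sum rule the number of swaps
is
\[
|T_{1i}(u,v)|+|T_{ij}(u,v)|+\bigl(2-|T_{1j}(u,v)|\bigr)=2 .
\]
By Lemma~\ref{lem:twist}, $\nu$ is contractible.\qedclaim

\noindent\textbf{The edges.}
In the configuration $z_j$, let $r_j(v)$ be the ray from $v$ in direction $d_j$.
Drag these $n$ disjoint rays along $\mu_{1j}^{-1}$. We obtain $n$ disjoint arcs
$e_j(v)$ of the configuration $z_1$. The arc $e_j(v)$ will become the edge
$vp_j$.

\medskip\noindent\textbf{Claim 2.} Let $i<j$ and $u,v\in V$, possibly $u=v$.
Then $e_j(u)$ and $e_i(v)$ are isotopic to arcs that cross once if $T_{ij}$ asks
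for a crossing of $up_j$ and $vp_i$, and do not cross otherwise.\medskip

Drag both arcs along $\mu_{1i}$ and then along the first stage of $\mu_{ij}$.
This applies the same homeomorphism to both, so it does not affect the claim.
Rotate the plane so that $d_{ij}$ points upward. The $x$-coordinates of the
points now increase along $\prec_{ij}$. The direction $d_i$ points into the left
half-plane and $d_j$ into the right half-plane. The rails of $\rails_i$ are
stacked from bottom to top in the order $<_i$, and those of $\rails_j$ from top
to bottom in the order $<_j$.

Up to isotopy, $e_i(v)$ has first become $r_i(v)$ and has then remained a ray on
its rail. It passes above $w\prec_{ij}v$ if and only if $w<_iv$. So it is an arc
$L$ as in Lemma~\ref{lem:monotone}.

By Claim~1 and Fact~\ref{fact:drag}, the image of $e_j(u)$ is isotopic to
$r_j(u)$ dragged backward through the third and the second stage of $\mu_{ij}$.
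When the third stage is undone, $r_j(u)$ remains a ray on its rail. It passes
above $w\succ_{ij}u$ if and only if $u<_jw$. The second stage can be undone by
an isotopy that preserves every vertical line. This keeps the arc $x$-monotone
and on the same side of each point. So it is an arc $R$ as in
Lemma~\ref{lem:monotone}. That lemma and (H1) give the claim.\qedclaim

Take a large disk that contains $z_1$, the moving parts of all the isotopies in
Claim~2, and all of each arc except for a terminal ray. If the disk is large
enough, the arcs $e_i(v)$ meet its boundary in $k$ groups, in the clockwise
order $i=1,\dots,k$, and within group $i$ in the clockwise order $<_i$. Tighten
the arcs inside the disk by Fact~\ref{fact:tight}. Outside the disk, join the
ends of group $i$ to a new vertex $p_i$, without crossings.

Edges at the same $p_i$ do not cross, since the arcs were disjoint before
tightening. By Claim~2, any other two edges cross at most once, and only if the
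tables ask for it. So we have an outer drawing with rotations $<_1,\dots,<_k$.
If $T_{ij}(u,v)=N$, the pair has type $N$ in the drawing. Otherwise $<_i$ and
$<_j$ agree on $u,v$, so the curves $p_iup_j$ and $p_ivp_j$ must cross. The only
crossing available is the prescribed one. Hence the drawing has the given
tables.
\end{proof}

\subsection{Testing consistency}

Checking the three rules directly takes time $O(k^3n^2+k^2n^4)$, which is the
bound in~\cite{CF18}. The proof above gives a faster test.

\begin{corollary}[Realizability of tables]\label{cor:test}
Whether given tables $T_{ij}$ belong to an outer drawing of $K_{k,n}$ can be
decided in time $O(k^2n^3)$.
\end{corollary}

\begin{proof}
The construction uses only the following consequences of the rules: each $<_j$
is a linear order, the sum rule holds for $h=1$, the orders $\prec_{ij}$ exist,
and (M1), (M2) and their mirror images hold for the chosen orders. These
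conditions are therefore necessary and sufficient. The first two can be checked
in time $O(kn^3+k^2n^2)$. For each table, topological sorting finds an order
$\prec_{ij}$, or shows that there is none, in time $O(n^2)$. The last condition
takes one scan of this order for each pair $u,v$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Open problems}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The running time in Corollary~\ref{cor:test} exceeds the size of the input by a
factor of $n$.

\begin{problem}
Can the consistency of the tables be tested in time $O(k^2n^2)$?
\end{problem}

Cardinal and Felsner~\cite{CF18} also ask how hard it is to decide whether an
outer drawing exists when only the rotations are prescribed. Our construction
needs the types in order to choose the orders $\prec_{ij}$, so it does not
settle this question.

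\end{document}
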